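\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sffamily Theorem}
\newtheorem{proposition}{\sffamily Proposition}
\newtheorem{lemma}{\sffamily Lemma}
\newtheorem{remark}{\sffamily Remark}
\def\bbR{{\mathbb R}}
\def\bbP{{\mathbb P}}
\def\bbE{{\mathbb E}}
\def\bbH{{\mathbb H}}
\def\bbB{{\mathbb B}}
\def\cE{{\cal E}}
\def\cH{{\cal H}}
\def\cN{{\cal N}}
\def\cL{{\cal L}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cV{{\cal V}}
\def\sE{{\sf E}}
\def\se{{\sf e}}
\def\gk{{\mathfrak k}}
\def\gl{{\mathfrak l}}
\def\go{{\mathfrak o}}
\def\one{{\bf 1}}
\def\negl{O(n^{-\infty})}
\def\tF{\widetilde F}

\title{Uniqueness and asymptotics of the bound state\\ in crosses of high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for all sufficiently large $n$ the Dirichlet Laplacian in the $n$-dimensional cross has exactly one eigenvalue below the continuous spectrum. This eigenvalue is asymptotic to $\log^2n/(4n)$, and its distance to the threshold is asymptotic to $\log^2n/(4n^2)$. This confirms one conjecture of Bakharev and Nazarov for crosses of high dimension and disproves another. We also show that the discrete spectrum of the Fichera layers and crosses is finite in every dimension.
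\end{abstract}

{\bf AMS classification codes:} Primary: 35J05, 35P15, 81Q10; Secondary: 60J65, 81V70.

\section{Introduction}

The Dirichlet Laplacian in a domain assembled from tubes or layers often has eigenvalues below its continuous spectrum, see \cite{EK}. One trial function is enough to detect such an eigenvalue, but counting them requires lower bounds. For junctions of tubes these bounds are usually obtained by cutting off the outlets, which leaves a problem in a bounded domain. Uniqueness of the eigenvalue is known for several such junctions, see, e.g., \cite{BMN,CN,Pa}.

Layers meet along unbounded sets, and the picture is more varied. A circular conical layer has infinitely many eigenvalues \cite{ET}. Three-dimensional polyhedral layers have finitely many, and sometimes none \cite{BM}.

\medskip
We study the problem
\begin{equation}\label{A1}
-\Delta u=\lambda u\quad\mbox{in }{\cal O},\qquad u=0\quad\mbox{on }\partial{\cal O},
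\end{equation}
where ${\cal O}\subset\bbR^n$ is one of the following domains.

1. The corner, or Fichera layer,
$$\Theta^n_1=\Big\{x\in\bbR^n\colon \big|\min_j x_j\big|<1\Big\}.$$

2. The cross
$$\Theta^n_2=\Big\{x\in\bbR^n\colon \min_j|x_j|<1\Big\}.$$

For $n=2$ each domain has exactly one eigenvalue below the threshold, see \cite{EK}. For $n=3$, Dauge, Lafranche and Ourmi\`eres-Bonafos \cite{DLO} proved that the discrete spectrum is finite and studied it numerically. Bakharev and Nazarov \cite{BN} proved that it is non-empty in every dimension, and stated two conjectures. The first says that the eigenvalue is always unique \cite[Remark 1]{BN}. The second says that the lowest eigenvalue $\lambda_\bullet(\Theta^n_2)$ has a positive limit as $n\to\infty$, as it does for the corner \cite[Remark 3]{BN}. We know of no earlier upper bound on the number of eigenvalues for $n\ge4$.

We prove that {\em the cross $\Theta^n_2$ has exactly one eigenvalue below the continuous spectrum for all sufficiently large $n$} (Theorem \ref{th-unique}). We also find this eigenvalue and its distance to the threshold $\lambda_\dagger$ asymptotically (Theorem \ref{th-asymp}):
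$$
\lambda_\bullet(\Theta^n_2)\sim\frac{\log^2n}{4n},\qquad
\lambda_\dagger(\Theta^n_2)-\lambda_\bullet(\Theta^n_2)\sim\frac{\log^2n}{4n^2}.
$$
Hence the second conjecture is false. On the way we show that the discrete spectrum is finite for both domains and every $n$ (Theorem \ref{th-finite}).

We regard a point of the cross as a system of $n$ particles, at least one of which must lie in $(-1,1)$. Following the idea of Dyson \cite{Dy}, we replace this hard constraint by a weak potential. The potential turns out to be repulsive, because the rate at which the interval becomes empty is a convex function of the particle density. We then apply Bogoliubov's quadratic approximation \cite{Bo}. Its rigorous form for mean-field systems is due to Seiringer \cite{Se} and to Lewin, Nam, Serfaty and Solovej \cite{LNSS}. From \cite{LNSS} we borrow the Fock space of excitations and the localization in their number; the estimates needed here are proved below. A related high-dimensional problem, the principal eigenvalue for the complement of an orthant on the sphere, was treated by other means in \cite{HR}.

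\begin{remark}
We do not prove the first conjecture in full. The argument gives no usable value of the dimension from which uniqueness holds. For the corner it gives only finiteness and the symmetry of eigenfunctions.
\end{remark}

Section \ref{prelim} contains notation and elementary facts. In Section \ref{finite} we reduce the counting of eigenvalues to a bounded domain. The effective potential is constructed in Section \ref{potential} and approximated by a quadratic operator in Section \ref{quadratic}. The main theorems are proved in Section \ref{main}, and Section \ref{exit} translates them into statements on Brownian motion.

\medskip
All functions are real. The symbol $\Theta^n$ stands for either domain. Positive constants $c,C$ do not depend on $n$, and $X\asymp Y$ means $cY\le X\le CY$. We write $X\preceq Y$ if $X\le(\log n)^CY$ for large $n$, and $\widetilde O(Y)$ for a quantity whose absolute value or norm is $\preceq Y$. A quantity is {\em negligible}, or $\negl$, if it is $O(n^{-A})$ for every $A$. An event is negligible if its probability is.

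\section{Statement of the problem and first properties of the spectrum}\label{prelim}

Problem \eqref{A1} corresponds to the form $\|\nabla u\|^2$ on $H^1_0(\Theta^n)$. Let $\lambda_n=\lambda_\bullet(\Theta^n)$ be the bottom of its spectrum; thus $\lambda_1=\pi^2/4$. By \cite[Theorems 1, 2 and Corollary 1]{BN} and the classical case $n=2$, for all $n\ge2$ the continuous (essential) spectrum is $[\lambda_{n-1},\infty)$, and $\lambda_n<\lambda_{n-1}$. So $\lambda_n$ is a simple isolated eigenvalue. We denote its normalized eigenfunction by $U^n$ and its distance to the rest of the spectrum by $\delta_n$. Then $0<\delta_n\le\lambda_{n-1}-\lambda_n$.

Put
$$q(u)=\|\nabla u\|^2-\lambda_{n-1}\|u\|^2,\qquad |x|_\infty=\max_j|x_j|.$$
If $|x_j|>1$ is fixed, the corresponding section of $\Theta^n$ is either $\Theta^{n-1}$ or empty. We often use the localization formula: if $\sum\chi_j^2=1$, then
\begin{equation}\label{IMS}
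|\nabla u|^2=\sum_j|\nabla(\chi_ju)|^2-u^2\sum_j|\nabla\chi_j|^2 .
\end{equation}

\begin{proposition}\label{prop-sym}
1. Every eigenfunction with an eigenvalue below $\lambda_{n-1}$ is symmetric in $x_1,\dots,x_n$. For the cross it is also even in each variable.

2. For $s>1$,
\begin{equation}\label{decay}
\int_{|x|_\infty>s}(U^n)^2dx\le n\sinh^{-2}\big(\sqrt{\delta_n/2}\,(s-1)\big).
\end{equation}
\end{proposition}

\begin{proof}
1. The odd part of such an eigenfunction under a reflection or a transposition is either zero or has $q<0$. If $u\in H^1_0(\Theta^n_2)$ is odd in $x_n$, then $q(u)\ge0$: use the sections for $|x_n|>1$, and the one-dimensional bound $\pi^2/4\ge\lambda_{n-1}$ for $|x_n|<1$. This proves evenness.

Now let $u$ be odd under the transposition of $x_1$ and $x_n$, and even in the case of the cross. It vanishes on the boundary of $\Theta^n_1\cap\{x_1<x_n\}$, respectively of $\Theta^n_2\cap\{|x_1|<|x_n|\}$. This set lies in $\Theta^{n-1}\times\bbR$, so again $q(u)\ge0$.

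2. If a bounded Lipschitz function $\chi(x_j)$ vanishes for $|x_j|\le1$, then
$$\lambda_{n-1}\|\chi U^n\|^2\le\|\nabla(\chi U^n)\|^2=\lambda_n\|\chi U^n\|^2+\|\chi'U^n\|^2 .$$
Take $\chi=\min\{N,\sinh(\sqrt{\delta_n/2}\,(|x_j|-1)_+)\}$. Then $\chi'^2\le\delta_n(1+\chi^2)/2$, whence $\|\chi U^n\|\le1$. Let $N\to\infty$ and sum over $j$.
\end{proof}

\section{Finiteness of the discrete spectrum in $\Theta^n_1$ and $\Theta^n_2$}\label{finite}

We begin with an estimate far from the origin. It is in the spirit of the geometric method for many-body operators, cf.\ \cite{Si}.

\begin{lemma}\label{lem-ext}
There is an absolute constant $C_*$ with the following property. Let $n\ge3$ and $L\ge C_*\delta_{n-1}^{-1/2}\log n$. If $u\in H^1_0(\Theta^n)$ vanishes for $|x|_\infty<L/20$, then
$$q(u)\ge\frac{\pi^2}{5L^2}\int_{|x|_\infty<L}u^2dx .$$
\end{lemma}

\begin{proof}
Put $\delta=\delta_{n-1}$, $p=\lceil20\log n\rceil$ and
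$$z_j=(|x_j|-1)_+,\qquad z=\max_jz_j,\qquad \chi_j=z_j^p\Big(\sum_iz_i^{2p}\Big)^{-1/2},\qquad u_j=\chi_ju .$$
Since $\delta\le\pi^2/4$, for large $C_*$ we have $z\ge|x|_\infty/2$ on the support of $u$. There, by H\"older's inequality,
$$
J:=\sum_j|\nabla\chi_j|^2=p^2\,\frac{\sum_iz_i^{2p-2}(1-\chi_i^2)}{\sum_iz_i^{2p}}\le\frac{p^2n^{1/p}}{z^2}\le\frac\delta2 .
$$
If all $z_i$ but one are at most $z/2$, the same formula gives $J\le5np^24^{-p}z^{-2}\le10^{-3}|x|_\infty^{-2}$. Otherwise two coordinates exceed $|x|_\infty/2$ in absolute value. Denote by $x'$ the point $x$ with $x_j$ omitted, and put $s=\frac12\max\{|x_j|,L/20\}$. Then for every $j$
\begin{equation}\label{Jest}
J\le10^{-3}x_j^{-2}+\tfrac\delta2\,\one_{\{|x'|_\infty>s\}}.
\end{equation}

For fixed $x_j$ the function $v=u_j(\cdot,x_j)$ belongs to $H^1_0(\Theta^{n-1})$. Let $v^\perp$ be its component orthogonal to $U^{n-1}$. Then
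$$
\|\nabla v\|^2-\lambda_{n-1}\|v\|^2\ge\delta\|v^\perp\|^2\ge\frac\delta2\int_{|x'|_\infty>s}v^2-\delta\|v\|^2\int_{|x'|_\infty>s}(U^{n-1})^2 .
$$
By \eqref{decay}, the subtracted term is at most $10^{-3}x_j^{-2}\|v\|^2$ if $C_*$ is large. Now \eqref{IMS}, \eqref{Jest} and Hardy's inequality give
$$q(u)\ge\sum_j\big(\|\partial_ju_j\|^2-2\cdot10^{-3}\|u_j/x_j\|^2\big)\ge0.99\sum_j\|\partial_ju_j\|^2 .$$
Finally, $\|\partial_ju_j\|^2\ge\frac{\pi^2}{4L^2}\int_{|x_j|<L}u_j^2$, because $u_j=0$ at $x_j=0$.
\end{proof}

\begin{theorem}\label{th-finite}
Let $n$ and $L$ be as in Lemma \ref{lem-ext}. There is a Lipschitz function $\eta$ of $|x|_\infty$, vanishing for $|x|_\infty\ge L$, such that
\begin{equation}\label{box}
q(u)\ge q(\eta u)-0.9\,\pi^2L^{-2}\|\eta u\|^2,\qquad u\in H^1_0(\Theta^n).
\end{equation}
In particular, the discrete spectrum in $\Theta^n_1$ and in $\Theta^n_2$ is finite for every $n\ge3$.
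\end{theorem}

\begin{proof}
Let $\vartheta$ be the piecewise linear function of $|x|_\infty$ that equals $0$ up to $L/20$, equals $\pi/4$ at $2L/5$, and equals $\pi/2$ from $L$ on. Its slopes are $\pi/(1.4L)$ and $\pi/(2.4L)$, so
$$|\nabla\vartheta|^2\le\pi^2L^{-2}(0.9\cos^2\vartheta+0.2\sin^2\vartheta)\,\one_{\{|x|_\infty<L\}} .$$
Apply \eqref{IMS} to the pair $\eta=\cos\vartheta$, $\sin\vartheta$, and Lemma \ref{lem-ext} to $u\sin\vartheta$. This gives \eqref{box}.

By \eqref{box}, the map $u\mapsto\eta u$ is injective on any subspace where $q$ is negative definite. Hence the dimension of such a subspace is at most the number of Dirichlet eigenvalues of $\Theta^n\cap(-L,L)^n$ below $\lambda_{n-1}+0.9\pi^2L^{-2}$.
\end{proof}

\section{An effective potential for $\Theta^n_2$}\label{potential}

From now on we deal only with the cross, and $n$ is large. We fix the scales
\begin{gather*}
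t=\lceil\log^8n\rceil,\qquad R_0=\sqrt t\log n,\qquad T=n^{1/50},\qquad R=\sqrt T\log n,\\
\ell=n^{2/5},\qquad M=n^{9/10},\qquad L=n^{1.001},
\end{gather*}
and put $I_0=(0,R_0)$, $I=(0,R)$.

\subsection{Change of the unknown function}

We identify even symmetric functions in $H^1_0(\Theta^n_2)$ with symmetric functions in $H^1(\bbR_+^n)$ that vanish on $K=[1,\infty)^n$. Let $\kappa\in[\frac{\log n}{4n},\frac{\log n}{n}]$; its value is chosen in \eqref{tuning}. Put
$$
g(x)=\frac{e^{-x^2/4T}}{\sqrt{\pi T}},\qquad f(x)=\frac12\int_\bbR e^{-\kappa|x-y|}g(y)\,dy,\qquad w=\frac{\kappa g}{f}.
$$
Then $f'(0)=0$, and on $\bbR_+$
$$-f''+\kappa^2f=wf,\qquad |f'|\le\kappa f,\qquad f(x)=e^{-\kappa x}\big(1+O(\kappa\sqrt T)\big).$$
Let $f_0=f/\|f;L_2(\bbR_+)\|$ and $m(dx)=f_0^2dx$. Put $\alpha=m(0,1)$ and $\rho_n=n\alpha$. We have
\begin{equation}\label{alpha}
\alpha=2\kappa\big(1+O(\kappa\sqrt T)\big),\qquad \int w\,dm=\alpha\kappa\big(1+O(\kappa\sqrt T)\big).
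\end{equation}
The substitution $u=F\prod_jf_0(x_j)$ is unitary from $L_2(m^n)$ onto $L_2(\bbR^n_+)$, and
\begin{equation}\label{subst}
\int|\nabla u|^2dx=\cE(F)+\int\Big(\sum_jw(x_j)-n\kappa^2\Big)F^2dm^n,\qquad \cE(F):=\int|\nabla F|^2dm^n .
\end{equation}
Norms and integrals of the new unknowns are taken with respect to $m^n$. Let $\cV$ be the space of symmetric $F\in H^1(m^n)$ that vanish on $K$.

Let $N_r$ be the number of coordinates in $(0,r)$. Let $\sE_r$ be the conditional expectation given the set $\{j\colon x_j<r\}$ and the values of the other coordinates. On a {\em fibre} of $\sE_r$ the $N_r$ free coordinates are independent, with the law $m$ conditioned to $(0,r)$. For $r\le2\ell$ this law is comparable with the uniform one, so the Poincar\'e inequality for product measures gives
\begin{equation}\label{Poinc}
\sE_r(F-\sE_rF)^2\le Cr^2\,\sE_r|\nabla F|^2 .
\end{equation}

\subsection{The vacancy rate}

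Let $D=-f^{-2}\partial f^2\partial$ in $L_2(m)$, with the Neumann condition at $0$. The semigroup $P_s=e^{-sD}$ describes a reflected diffusion with drift at most $2\kappa$ in absolute value. By the Feynman--Kac formula, its transition density for $s\le2T$ is
\begin{equation}\label{kernel}
\big(1+O(\kappa\sqrt T)\big)\,e^{\kappa(x-y)}\,\frac{e^{-(x-y)^2/4s}+e^{-(x+y)^2/4s}}{\sqrt{4\pi s}} .
\end{equation}
Start independent copies of this diffusion from the points of a finite configuration $\omega$. We keep the notation $P_s$ for their semigroup. A {\em vacancy} is a moment when no particle lies in $[0,1)$; let $\tau$ be the first one. Define
\begin{gather*}
\psi=\frac1t\int_{T+t}^{T+2t}\bbP_\omega\{\tau>s\}\,ds,\qquad \phi=1-\psi,\\
V=\frac1t\,\bbP_\omega\{T+t<\tau\le T+2t\},\qquad V_0=\frac1t\,\bbP_\omega\{t<\tau\le2t\}.
\end{gather*}
Adding a particle does not increase $\phi$.

For $n$ particles, $\bbP_\omega\{\tau>s\}$ is the result of applying the semigroup of the form $\cE$ on $\cV$ to the function $1$. Hence $\psi\in\cV$ and $\cE(\psi,h)=\int Vh$ for $h\in\cV$. It follows that
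\begin{equation}\label{ground}
\cE(\psi G+h)=\int|\psi\nabla G+\nabla h|^2+\int\big(\psi VG^2+2VGh-2h\nabla\psi\cdot\nabla G\big)
\end{equation}
for bounded symmetric $G\in H^1(m^n)$ and bounded $h\in\cV$. The case $h=0$ shows that multiplication by $\psi$ is continuous from symmetric $H^1(m^n)$ to $\cV$. So \eqref{ground} extends to unbounded $G$ and $h$.

A particle starting beyond $R$ reaches the point $1$ before time $2T$ with negligible probability. So deleting it changes $\psi$, $V$ and $P_TV_0$ negligibly. The same holds for $V_0$ with $R_0$ in place of $R$. Moreover,
\begin{equation}\label{fargrad}
\partial_j\psi=\negl\qquad\mbox{for }x_j>R .
\end{equation}
Indeed, the change of $\psi$ caused by the $j$-th particle has the form $\bbE_{x_j}H(\theta)$. Here $\theta$ is its hitting time of $1$, and the function $0\le H\le1$ is independent of $x_j$ and vanishes outside $[0,T+2t]$. The function $\bbE_xH(s+\theta)$ solves a one-dimensional parabolic equation for $x>1$. It is negligible for $x>R-1$, $|s|<1$, and the interior gradient estimate gives \eqref{fargrad}.

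Let $\bbP^\rho$ be the law of the system started from the Poisson process with intensity $\rho m/\alpha$. This system is stationary. We always have $\rho\le n$, so there are at most $n^3$ particles outside a negligible event. Put
$$v(\rho)=\bbE^\rho V_0 .$$

We use the following {\em grid argument}. Outside a negligible event, up to time $2T$ no particle moves by more than $1/\log n$ within a time $\log^{-4}n$. Then a vacancy forces the interval $A=[0,1-1/\log n)$ to be empty at the nearest multiple of $\log^{-4}n$.

\begin{lemma}\label{lem-rate}
Uniformly in $\kappa$ and in $\frac14\log n\le\rho\le3\log n$,
$$ce^{-\rho}\le v(\rho)\preceq e^{-\rho},\qquad -v'(\rho)\asymp v(\rho),\qquad v''(\rho)\asymp v(\rho).$$
\end{lemma}

\begin{proof}
Let $t_0$ be a small constant such that $1/t_0$ is an integer. The interval $A$ is empty at a given time with probability at most $Ce^{-\rho}$. By \eqref{kernel}, a particle lies outside $A$ with probability at least $c=c(t_0)$ after any time in $[t_0/2,3t]$. So $A$ is empty at two given times at such a distance with probability at most $Ce^{-(1+c)\rho}$. By the grid argument,
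\begin{equation}\label{two}
\bbP^\rho\{[0,2t]\mbox{ contains two vacancies at distance}\ge t_0\}\preceq e^{-(1+c)\rho}.
\end{equation}

Let $B=\{t_0<\tau\le2t_0\}$. The moment $2t_0$ is a vacancy with probability $e^{-\rho}$. Hence \eqref{two} and the grid argument give $\frac12e^{-\rho}\le\bbP^\rho(B)\preceq e^{-\rho}$. For $s=t,t+t_0,\dots,2t-t_0$, the event $\{s<\tau\le s+t_0\}$ is a time shift of $B$ with a subset $B_s$ removed, and $B_s$ is contained in the event in \eqref{two}. Therefore
\begin{equation}\label{vB}
v(\rho)=t_0^{-1}\bbP^\rho(B)-t^{-1}\sum_s\bbP^\rho(B_s).
\end{equation}

Suppose an event $B'$ is determined by the trajectories that visit $[0,1)$ during a given time interval. Their number $N$ is a Poisson variable whose mean $\bar N\ge\rho$ is proportional to $\rho$. Hence
$$
\rho\,\partial_\rho\bbP^\rho(B')=\bbE^\rho[N-\bar N;B'],\qquad
\rho^2\partial^2_\rho\bbP^\rho(B')=\bbE^\rho[(N-\bar N)^2-N;B'].
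$$
For the interval $[0,2t]$ we have $\bar N\preceq1$. So the sum in \eqref{vB} and its first two derivatives are $\widetilde O(e^{-(1+c)\rho})$.

For $B$ we use the interval $[0,2t_0]$, where $\bar N\asymp\rho$. On $B$ each of the $N$ trajectories passes through the point $1$. The total number of trajectories that do so is a Poisson variable with mean at most $C\sqrt{t_0}\,\rho$. If $t_0$ is small enough, the set $B\cap\{N>\rho/2\}$ thus contributes $O(e^{-2\rho})$ to $\bbP^\rho(B)$ and to both expectations. On the rest of $B$ we have $\bar N-N\asymp\rho$. Hence $-\partial_\rho\bbP^\rho(B)\asymp\partial_\rho^2\bbP^\rho(B)\asymp\bbP^\rho(B)$, and the lemma follows.
\end{proof}

The quantity $\kappa+v'(\rho_n)$ is continuous in $\kappa$, since the law of a trajectory on $[0,2t]$ is continuous in total variation. At the ends of the range of $\kappa$ we have $\rho_n=\frac12\log n+o(1)$ and $\rho_n=2\log n+o(1)$. By Lemma \ref{lem-rate} it has opposite signs there. We fix $\kappa$ so that
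\begin{equation}\label{tuning}
v'(\rho_n)=-\kappa .
\end{equation}
Put $\Lambda=v(\rho_n)+\kappa\rho_n$. Lemma \ref{lem-rate} gives
\begin{gather}
\rho_n=\log n+O(\log\log n),\qquad v(\rho_n)\asymp v''(\rho_n)\asymp\kappa,\label{rhon}\\
v(\rho)+\kappa\rho\ge\Lambda\qquad\mbox{for }\ \tfrac14\log n\le\rho\le3\log n.\label{convex}
\end{gather}
By \eqref{subst}, the Dirichlet integral of $u$ equals $\cH(F)+(\Lambda-n\kappa^2)\|F\|^2$, where
$$\cH(F)=\cE(F)+\int YF^2,\qquad Y=\sum_jw(x_j)-\Lambda .$$

\subsection{The potential and its properties}

Put $d=C_0\log\log n$ and $b=\kappa(\log n)^{C_1}$. Here $C_0$ is a large constant, and $C_1$ is large compared with $C_0$.

We call $\rho=N_r\alpha/m(0,r)$ the {\em density} of a fibre of $\sE_r$. For $r\asymp\ell$ it equals $(N_r/r)(1+O(\kappa\ell))$. The measure $m^k$ is included as the case $r=\infty$, with density $k\alpha$. A binomial law with success probability $\pi_0$ is at most $(1-\pi_0)^{-1}$ times the Poisson law with the same mean \cite{DW}. Thus, for $r\ge\ell$, the law of $\omega\cap I$ on a fibre of density $\rho$ is at most twice its law under $\bbP^\rho$. The two laws differ by at most $m(I)/m(0,r)$ in total variation. The same is true with $I_0$ in place of $I$.

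\begin{lemma}\label{lem-typ}
Let $\rho_n-3d\le\rho\le n$. Under $\bbP^\rho$, and on any fibre of density $\rho$ with $r\ge\ell$, the mean of $\phi$ is $\preceq\kappa T$ and the event $\max\{V_0,V\}>b/2$ is negligible.
\end{lemma}

\begin{proof}
By the preceding remarks it is enough to treat $\bbP^\rho$, with $b/4$ in place of $b/2$. The first claim follows from the grid argument. The same argument gives
\begin{equation}\label{Vpoint}
V\le\sum_se^{-X_s}+\negl,\qquad X_s=\sum_j(P_s\one_A)(x_j),
\end{equation}
where $s$ runs over the $\widetilde O(1)$ grid points in $[T+t-1,T+2t+1]$. For $V_0$ this holds with $T$ replaced by $0$. The summands of $X_s$ are at most $C/\sqrt t$, and its mean is at least $\rho_n-3d-C$. By Bernstein's inequality the event $X_s<\rho_n-4d$ is negligible. It remains to use \eqref{rhon}.
\end{proof}

Call a function {\em local} if it depends only on $\omega\cap I$. Put $Y_b=\min\{Y,b\}$. We define a local event and a local potential by
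$$
\cG=\{V\le b,\ N_R\ge(\rho_n-2d)R\},\qquad
W=\begin{cases}\psi V+\psi^2Y_b&\mbox{on }\cG,\\ 2b&\mbox{off }\cG,\end{cases}
$$
where $\psi$, $V$ and $Y$ are evaluated at $\omega\cap I$. Then $-b\le-\Lambda\le W\le2b$. We also put
$$c_k=\int W\,dm^{n-k},\qquad \xi=g\one_I-\int_Ig\,dm ,$$
and note that $\|\xi\|^2\preceq\kappa/R$ in $L_2(m)$.

\begin{lemma}\label{lem-W}
1. For all $F\in H^1(m^n)$,
\begin{equation}\label{rough}
\int WF^2\ge-\tfrac14\cE(F)-n^{-1.15}\|F\|^2 .
\end{equation}
2. We have $|c_0|\preceq\kappa^2T$. For $0\le k\le M$,
\begin{gather}
|c_k-c_{k+1}|\preceq\kappa^3R^2(R+k),\label{ck}\\
\Big\|W-c_0-v''(\rho_n)\sum_{i<j}\xi(x_i)\xi(x_j);L_2(m^{n-k})\Big\|\preceq\kappa R^{-3/2}.\label{chaos}
\end{gather}
\end{lemma}

\begin{proof}
Put $W_1=P_TV_0+Y$. The Markov property gives $V=\bbE_\omega[V_0(\omega_T);\tau>T]$, so
$$0\le P_TV_0-V\le b\phi+P_T\one_{\{V_0>b\}} .$$
Under the laws of Lemma \ref{lem-typ} with $\rho\le3\log n$, the event $Y>b$ is negligible. Hence, under such $\bbP^\rho$ and under $m^{n-k}$ with $k\le M+2$,
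\begin{equation}\label{WW1}
|\psi V+\psi^2Y_b-W_1|\le Cb\phi+(\mbox{a function negligible in }L_2).
\end{equation}
The right-hand side is $\widetilde O(\kappa^2T)$ in $L_1$ and $\widetilde O(\kappa^{3/2}T^{1/2})$ in $L_2$. Under $m^{n-k}$ the complement of $\cG$ is negligible, so the same bound holds for $|W-W_1|$.

1. We claim that $\bbE^\rho W\ge-n^{-1.9}$ for all $0\le\rho\le n$.
\begin{itemize}
\item If $\rho\le\rho_n-3d$, then $W=2b$ with probability at least $1/2$, so $\bbE^\rho W\ge0$.
\item If $\rho\ge3\log n$, then $\psi\ge1/2$ and $Y\ge\kappa\log n$ with probability $1-o(1)$. Since $W\ge-\Lambda\ge-2\kappa\log n$, again $\bbE^\rho W\ge0$.
\item In the remaining range, $W\ge\psi V+\psi^2Y_b$ unless $V>b$. By stationarity and \eqref{alpha}, $\bbE^\rho W_1=v(\rho)+\kappa\rho-\Lambda+\widetilde O(\kappa^2\sqrt T)$. The claim follows from \eqref{WW1} and \eqref{convex}.
\end{itemize}
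Consequently $\sE_\ell W\ge-n^{-1.9}-CbR/\ell\ge-n^{-1.3}$. By \eqref{Poinc},
$$\int WF^2\ge\int(\sE_\ell W)(\sE_\ell F)^2-Cb\ell\,\|F\|\,\cE(F)^{1/2}.$$
This gives \eqref{rough}, because $b^2\ell^2\preceq n^{-1.2}$.

2. Let $\partial_+Z(\omega)=\int\big(Z(\omega\cup\{y\})-Z(\omega)\big)m(dy)$. Then $\bbE^\rho\partial_+^jV_0=\alpha^jv^{(j)}(\rho)$. With negligible errors we may replace $V_0$ by $\widehat V_0=\min\{V_0(\omega\cap I_0),b\}$. For $j\le2$ we have $|\partial_+^j\widehat V_0|\preceq\kappa^{j+1}$. The laws of $\omega\cap I_0$ under $m^{n-k}$ and $\bbP^{\rho_n}$ differ by $\widetilde O(\kappa(k+1))$ in total variation. Hence
\begin{equation}\label{diff}
\int\partial_+^j\widehat V_0\,dm^{n-k}=\alpha^jv^{(j)}(\rho_n)+\widetilde O\big(\kappa^{j+2}(k+1)\big),\qquad j=0,1,2 .
\end{equation}
The measures $m^k$ are stationary. So \eqref{diff} with $j=0$, \eqref{alpha} and \eqref{WW1} give $|c_0|\preceq\kappa^2T$.

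Next, $c_0-c_1=\int\partial_+W\,dm^{n-1}$. By \eqref{diff}, \eqref{alpha} and \eqref{tuning}, the contribution of $W_1$ is $\widetilde O(\kappa^3\sqrt T)$. In the contribution of $W-W_1$ only $y\in I$ matters, up to a negligible error. Since $\phi(\omega\cup\{y\})\le\phi(\omega)$, it is $\widetilde O(m(I)\kappa^2T)=\widetilde O(\kappa^3R^3)$ by \eqref{WW1}. The second differences of the sequence $c_k$ are bounded by $\sup|\partial_+^2W|\le8b\,m(I)^2\preceq\kappa^3R^2$. This proves \eqref{ck}.

To prove \eqref{chaos}, let $h\in L_2(m)$ have mean zero and be constant outside $I_0$. Put $h^\circ=h-h(\infty)$. For $s=T$ and $y\in I_0$, the density \eqref{kernel} equals $g(x)+O(R_0T^{-1}e^{-x^2/8T})$. Therefore, in $L_2(m)$,
\begin{equation}\label{smooth}
P_Th=\Big(\frac1\alpha\int h^\circ dm\Big)\xi+\widetilde O(T^{-3/4}\|h\|),\qquad \|P_Th\|\preceq T^{-1/4}\|h\| .
\end{equation}
Consider the Hoeffding decomposition of $\widehat V_0$ in $L_2(m^{n-k})$. It is the orthogonal sum, over sets $S$ of indices, of functions of $(x_j)_{j\in S}$ with mean zero in each variable. These functions are constant outside $I_0$ in each variable, and $P_T$ preserves their orthogonality. By \eqref{smooth}, the terms with $|S|\ge3$ contribute $\widetilde O(bT^{-3/4})$ to $P_T\widehat V_0$. For $|S|=j\le2$, applying the functional $h\mapsto\int h^\circ dm$ in each variable gives $\int\partial_+^j\widehat V_0\,dm^{n-k-j}$. So \eqref{smooth} and \eqref{diff} yield
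$$P_TV_0={\rm const}+v'(\rho_n)\sum_j\xi(x_j)+v''(\rho_n)\sum_{i<j}\xi(x_i)\xi(x_j)+\widetilde O(\kappa T^{-3/4}).$$
Also $Y={\rm const}+\kappa\sum_j\xi(x_j)+\widetilde O(\kappa^2R)$ in $L_2$. The linear terms cancel by \eqref{tuning}. Together with \eqref{WW1}, this gives \eqref{chaos} with $c_k$ in place of $c_0$. Finally, $|c_k-c_0|\preceq\kappa^3R^2M^2\preceq\kappa R^{-3/2}$ by \eqref{ck}.
\end{proof}

\subsection{Removal of the boundary condition}

\begin{lemma}\label{lem-soft}
There is a linear map $F\mapsto\tF$ from $\cV$ to symmetric functions in $H^1(m^n)$ with the following properties. If $F$ vanishes outside $(0,L)^n$, so does $\tF$. If $\|F\|=1$ and $\cH(F)\le n^{-1.9}$, then
\begin{gather}
\cH(F)\ge\cE(\tF)+\int W\tF^2-n^{-1/20}\big(\cE(\tF)+\kappa^2\big),\label{soft}\\
\cE(\tF)\le Cn^{-1.15},\qquad\|F-\tF\|\le n^{-1/20}.\label{apriori}
\end{gather}
\end{lemma}

\begin{proof}
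{\em Step 1: low densities.} Let $\ell_\pm=\ell(1\pm1/\log n)$. Let $\sigma$ equal $1$ on $(0,\ell_-)$, vanish beyond $\ell$, and be linear in between. The function $S=\ell^{-1}\sum_j\sigma^2(x_j)$ satisfies
$$N_{\ell_-}\le\ell S\le N_\ell,\qquad|\nabla S|^2\preceq\ell^{-3}S.$$
Put
$$s=\min\{1,(\rho_n-d-S)_+\},\qquad\vartheta=\frac\pi2\,\frac{n^{2s}-1}{n^2-1},\qquad F_1=F\cos\vartheta,\qquad F_2=F\sin\vartheta .$$
Then $|\nabla\vartheta|^2\preceq\ell^{-3}(\sin^2\vartheta+n^{-4})$, where $\ell^{-3}=n^{-1.2}$.

On every fibre of $\sE_{\ell_-}$ that meets the support of $F_2$, the event $B=\{N_{R_0}\le(\rho_n-d+C)R_0\}$ has probability at least $1/2$, by Chebyshev's inequality. On $B$,
$$\sE_{R_0}\one_K=(1-\alpha/m(I_0))^{N_{R_0}}\ge ce^{d-\rho_n}.$$
Any random variable $Z$ and event $B'$ satisfy $\bbP(B')\,\bbE Z^2\le2\bbE[Z^2;B']+3\,{\rm Var}\,Z$. We apply this to $F_2$ on the fibres of $\sE_{\ell_-}$ with $B'=B$, and then on the fibres of $\sE_{R_0}$ with $B'=K$. By \eqref{Poinc},
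$$\|F_2\|^2\le C\big(\ell^2+R_0^2e^{\rho_n-d}\big)\cE(F_2).$$
For large $C_0$ this gives $\cH(F_2)\ge\cE(F_2)-\Lambda\|F_2\|^2\ge2\kappa\|F_2\|^2$. By \eqref{IMS},
\begin{equation}\label{step1}
\cH(F)\ge\cH(F_1)+\kappa\|F_2\|^2-n^{-4}.
\end{equation}
In particular, $\cE(F_1)\preceq\kappa$.

{\em Step 2: construction of $\tF$.} Put
$$
{\sf A}=\frac1{\ell_+-\ell}\int_\ell^{\ell_+}\sE_r\,dr,\qquad G={\sf A}F_1,\qquad\tF=F_1+\phi G,\qquad h=\tF-G=F_1-\psi G .
$$
The claim about supports is clear. Also $\partial_jG=0$ for $x_j<\ell$.

For $\ell\le r\le\ell_+$, the fibres of $\sE_r$ that meet the support of $F_1$ have density at least $\rho_n-d-C$. On them the events $N_R<(\rho_n-2d)R$ and $N_\ell<(\rho_n-2d)\ell$ are negligible. Lemma \ref{lem-typ} therefore gives
\begin{equation}\label{Gest}
\|\phi G\|^2\preceq\kappa T,\qquad\|G\,\sE_\ell\phi\|\preceq\kappa T,\qquad\|G\one_{\cG^c}\|=\negl .
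\end{equation}
Since $h=(1-{\sf A})\tF+{\sf A}(G\,\sE_\ell\phi)$, we get from \eqref{Poinc}
\begin{equation}\label{hest}
\|h\|\preceq\ell\,\cE(\tF)^{1/2}+\kappa T .
\end{equation}

Let $\sE^{(j)}_r$ denote $\sE_r$ acting on the variables other than $x_j$. Differentiation gives
$$
(\ell_+-\ell)\,\partial_jG=\int_\ell^{\ell_+}\one_{\{r<x_j\}}\sE_r\partial_jF_1\,dr
+\one_{\{\ell<x_j<\ell_+\}}\,\sE^{(j)}_{x_j}\int_0^{x_j}\frac{m(0,y)}{m(0,x_j)}\,\partial_jF_1\big|_{x_j=y}\,dy .
$$
We apply the Cauchy--Schwarz inequality to both terms. To estimate $\phi\nabla G$ we also use Lemma \ref{lem-typ}; in the second term we first bound $\phi$ by its value with the $j$-th particle deleted. The result is
$$
\|\nabla G\|^2\preceq J,\qquad\|\phi\nabla G\|^2\preceq\kappa TJ,\qquad J:=\sum_j\int\min\{1,x_j^2/\ell^2\}\,|\partial_jF_1|^2 .
$$
In particular, $G\in H^1(m^n)$ and $h\in\cV$. The regions $x_j\le R$ contribute $\widetilde O(\kappa R^2/\ell^2)$ to $J$. For $x_j>R$ we have $\partial_jF_1=\partial_j\tF-\phi\,\partial_jG+\negl G$ by \eqref{fargrad}. Absorbing the term with $\phi\nabla G$, we obtain
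\begin{equation}\label{gradG}
\|\phi\nabla G\|^2\preceq\kappa T\big(\cE(\tF)+\kappa R^2/\ell^2\big)\preceq n^{-3/4}\big(\cE(\tF)+\kappa^2\big).
\end{equation}

{\em Step 3: comparison of the forms.} We apply \eqref{ground} to $F_1=\psi G+h$. The term with $\nabla\psi\cdot\nabla G$ is negligible by \eqref{fargrad}. Since $Y\ge Y_b$,
$$
\cH(F_1)\ge\|\nabla\tF-\phi\nabla G\|^2+\int\big[\psi VG^2+2VGh+Y_b(\psi G+h)^2\big]-\negl .
$$
Subtract $W\tF^2=W(G+h)^2$ from the bracket. On $\cG$ the difference is
$$2\phi(V+\psi Y_b)Gh+(Y_b-W)h^2,$$
up to a negligible error. Off $\cG$ it is at most $C(G^2+|Gh|+bh^2)$ in absolute value. By \eqref{Gest} and \eqref{hest}, its integral is
$$\widetilde O\big(\kappa\sqrt{\kappa T}\,\|h\|+\kappa\|h\|^2\big)+\negl=\widetilde O\big(n^{-0.09}(\cE(\tF)+\kappa^2)\big).$$
Together with \eqref{gradG} and \eqref{step1}, this proves \eqref{soft} with the additional term $\kappa\|F_2\|^2$ on the right. Then \eqref{rough} gives $\cE(\tF)+\kappa\|F_2\|^2\le Cn^{-1.15}$. Since $\|F-\tF\|\le\|F_2\|+\|\phi G\|$, we obtain \eqref{apriori}.
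\end{proof}

\section{The quadratic approximation}\label{quadratic}

Let $\gk\subset L_2(m)$ be the space of functions with mean zero, and let $Q$ be the projector onto it. We use the symmetric Fock space $\cF(\gk)$, with the vacuum $\Omega$, the creation and annihilation operators $a^*$ and $a$, and the second quantization $d\Gamma$. As in \cite{LNSS}, a symmetric $h\in\gk^{\otimes k}$ is identified with the function
$$\binom nk^{-1/2}\sum_{j_1<\dots<j_k}h(x_{j_1},\dots,x_{j_k}).$$
This identifies the symmetric part of $L_2(m^n)$ isometrically with the subspace $\{\cN\le n\}$ of $\cF(\gk)$, where $\cN=d\Gamma(1)$. The form $\cE$ becomes the form of $\cL=d\Gamma(D)$.

Let $\gl\subset\gk$ consist of the functions that are constant outside $I$. Then $\go=\gk\ominus\gl$ consists of the functions in $\gk$ that vanish on $I$. With $p=m(I)$, put
$$\se=\frac{\one_I-p}{\sqrt{p(1-p)}},\qquad\gl'=\gl\ominus\bbR\se .$$
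Thus $\gl'$ consists of the functions in $\gk$ that are supported in $I$. Let $\cN_\gl$, $\cN_{\gl'}$, $\cN_\go$ be the numbers of particles in these subspaces.

We have $\cF(\gk)=\cF(\gl)\otimes\cF(\go)$. A particle in $\go$ lies outside $I$, so multiplication by a local function commutes with $\cN_\go$. On the sector $\cN_\go=k$ it acts only on the factor $\cF(\gl)$, as multiplication by the same function in $L_2(m^{n-k})$.

\begin{lemma}\label{lem-one}
1. In the sense of forms on $\cF(\gk)$,
\begin{equation}\label{numbers}
\kappa^2\cN\le\cL,\qquad\cN_\gl\le8R\kappa^{-1}\cL,\qquad\cN_{\gl'}\le CR^2\cL,\qquad\cN_\gl(\cN_\gl-1)\preceq R^2\cN\cL .
\end{equation}
2. The operator $D_L=D+\kappa^2Q\one_{(L,\infty)}Q$ on $\gk$ satisfies $D_L\ge\kappa^2+(1-o(1))\pi^2L^{-2}$.
\end{lemma}

\begin{proof}
Let $h\in\gk$ and $u=f_0(h-h(0))$. Then $u(0)=0$ and $\int u^2dx=\|h\|^2+h(0)^2$. Since $u^2(x)\le x\int u'^2$ and $\int xw\,dx=o(1)$,
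$$\|h'\|^2=\int\big(u'^2+(\kappa^2-w)u^2\big)dx\ge(1-o(1))\int u'^2dx+\kappa^2\int u^2dx .$$
So $D\ge\kappa^2$ on $\gk$, and $\kappa|h(0)|\le\|h'\|$. As $m(L,\infty)$ is negligible,
$$\kappa^2\int_L^\infty h^2dm\ge\frac{\kappa^2}2\int_L^\infty u^2dx-\negl\|h'\|^2 .$$
Because $\kappa L\to\infty$, the lowest eigenvalue of $-\partial^2+\frac12\kappa^2\one_{(L,\infty)}$ on $\bbR_+$ with the Dirichlet condition is $(1-o(1))\pi^2L^{-2}$. This proves part 2.

Let $\Pi$ be the projector onto $\gl$. For $u=f_0h$ we have $\int u'^2dx\le4\|h'\|^2$, whence $\sup u^2\le4\|h\|\|h'\|$. Therefore
$$\|\Pi h\|^2\le2\int_Ih^2dm\le8R\|h\|\|h'\| .$$
This gives the second inequality in \eqref{numbers}. The third is the Poincar\'e inequality on $I$.

Put $D^{(2)}=D\otimes1+1\otimes D$ on $\gk\otimes\gk$. On its spectral subspace for $[\lambda,2\lambda)$, the last estimate gives $\|\Pi\otimes\Pi\|^2\le CR^2\lambda$. We sum over the $O(\log n)$ dyadic intervals in $[\kappa^2,1]$, and use the trivial bound above $1$. This yields
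\begin{equation}\label{pair}
\Pi\otimes\Pi\preceq R^2D^{(2)} .
\end{equation}
Summation over pairs of particles gives the fourth inequality.
\end{proof}

Put $\beta=nv''(\rho_n)$. By \eqref{rhon}, $0<\beta\preceq1$. We define
$$\bbB=\frac\beta2\big(a^*(\xi)^2+2a^*(\xi)a(\xi)+a(\xi)^2\big),\qquad\bbH=\cL+\bbB,\qquad\bbH_L=d\Gamma(D_L)+\bbB$$
as forms on vectors with finitely many particles. Let $h_0\le0$ be the lower bound of $\bbH$. The next lemma is the standard diagonalization of such forms. The sign of $\beta$ is essential in it.

\begin{lemma}\label{lem-Bog}
1. $\bbH\ge\frac12\cL-\kappa^2(\log n)^C$.

2. On every two-dimensional subspace the maximal Rayleigh quotient of $\bbH$ is at least $h_0+\kappa^2$. That of $\bbH_L$ is at least $h_0+\kappa^2+(1-o(1))\pi^2L^{-2}$.
\end{lemma}

\begin{proof}
Let ${\cal D}$ be one of $D/2$, $D$, $D_L$. By density it suffices to consider $d\Gamma({\cal D})+\bbB$ on $\cF(\gk_0)$, where $\gk_0$ is a finite-dimensional subspace of the form domain. This replaces ${\cal D}$ by its compression and $\xi$ by its projection.

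The operator is then a harmonic oscillator with the frequency matrix
$$\varpi=\big({\cal D}^2+2\beta\,({\cal D}^{1/2}\xi,\cdot\,)\,{\cal D}^{1/2}\xi\big)^{1/2}\ge\inf{\cal D}.$$
So its first two eigenvalues differ by at least $\inf{\cal D}$. Since $\bbH_L\ge\bbH\ge h_0$, part 2 follows from Lemma \ref{lem-one}.

Put $z(s)=2\beta(\xi,{\cal D}({\cal D}^2+s^2)^{-1}\xi)\ge0$. Then $\det(\varpi^2+s^2)=(1+z(s))\det({\cal D}^2+s^2)$. Hence the lowest eigenvalue is
\begin{align*}
\tfrac12{\rm Tr}(\varpi-{\cal D})-\tfrac\beta2\|\xi\|^2&=\frac1{2\pi}\int_0^\infty\big(\log(1+z)-z\big)ds\ge-\frac1{4\pi}\int_0^\infty z^2ds\\
&=-\tfrac{\beta^2}2\big(\xi\otimes\xi,({\cal D}\otimes1+1\otimes{\cal D})^{-1}\xi\otimes\xi\big).
\end{align*}
The last scalar product does not increase under compression. Since $\xi\in\gl$, \eqref{pair} bounds it by $\widetilde O(R^2\|\xi\|^4)=\widetilde O(\kappa^2)$. The case ${\cal D}=D/2$ gives part 1.
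\end{proof}

\begin{lemma}\label{lem-block}
Let $\Psi\in\{\cN\le M\}$ and $\cE_+=\cE(\Psi)+\kappa^2\|\Psi\|^2$. Then
$$\big|\big(\Psi,(W-c_0-\bbB)\Psi\big)\big|\preceq R^{-1/2}\cE_+ .$$
\end{lemma}

\begin{proof}
On the sector $\cN_\go=k$ the operator $W-c_0-\bbB$ acts as an operator $Z_k$ on $\cF(\gl)$. We claim that for $k\le M$
\begin{gather}
|(\Omega,Z_k\Omega)|\preceq\kappa^3R^2Mk,\qquad|(\se,Z_k\Omega)|\preceq\kappa^2R^{3/2}\sqrt{M(k+2)},\label{Z1}\\
\|Z_k\Omega\|+|(\se,Z_k\se)|\preceq\kappa R^{-3/2}.\label{Z2}
\end{gather}
The two scalar products in \eqref{Z1} equal $c_k-c_0$ and $\sqrt{(n-k)(1-p)/p}\,(c_k-c_{k+1})$, so \eqref{Z1} follows from \eqref{ck}. The bound on $Z_k\Omega$ follows from \eqref{chaos} and $\bbB\Omega=2^{-1/2}\beta\,\xi\otimes\xi$. The vector $\se$ is the function $(n-k)^{-1/2}\sum_j\se(x_j)$, whose fourth moment is bounded. So \eqref{chaos} also gives
$$(\se,(W-c_0)\se)=(n-k-1)v''(\rho_n)(\xi,\se)^2+\widetilde O(\kappa R^{-3/2}),$$
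while $(\se,\bbB\se)=\beta(\xi,\se)^2$. This proves \eqref{Z2}.

Write $\Psi=\Psi_0+\Psi_1+\Psi_*$. Here the $\cF(\gl)$-factor of $\Psi_0$ is $\Omega$, that of $\Psi_1$ is $\se$, and that of $\Psi_*$ is orthogonal to both. On $\Psi_*$ either $\cN_{\gl'}=\cN_\gl=1$ or $\cN_\gl\ge2$. Note that $l(l-1)/(k+l)\ge2/(k+2)$ for $l\ge2$. So \eqref{numbers} yields
\begin{gather*}
\|(\cN_\go+2)^{1/2}\Psi_0\|^2\le2\kappa^{-2}\cE_+,\qquad\|\Psi_1\|^2\le8R\kappa^{-1}\cE_+,\\
\|(\cN_\go+2)^{-1/2}\Psi_*\|^2\preceq R^2\cE_+,\qquad\|(\cN_\gl+1)^{1/2}\Psi_*\|^2\preceq R^2M\cE_+ .
\end{gather*}
Besides \eqref{Z1} and \eqref{Z2}, we use that $(\cN_\gl+1)^{-1/2}Z_k(\cN_\gl+1)^{-1/2}$ has norm $\preceq\kappa$. By the Cauchy--Schwarz inequality, each pair of components contributes at most $\widetilde O(\cE_+)$ times the following factor:
$$
\begin{array}{c|c|c|c|c|c}
\Psi_0,\Psi_0&\Psi_0,\Psi_1&\Psi_0,\Psi_*&\Psi_1,\Psi_1&\Psi_1,\Psi_*&\Psi_*,\Psi_*\\ \hline
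R^2\kappa M&R^2\sqrt{\kappa M}&R^{-1/2}&R^{-1/2}&R^{3/2}\sqrt{\kappa M}&R^2\kappa M
\end{array}
$$
Since $R=n^{1/100}\log n$ and $\kappa M\preceq n^{-1/10}$, all these factors are $\preceq R^{-1/2}$.
\end{proof}

\section{Uniqueness and asymptotics of the eigenvalue in $\Theta^n_2$}\label{main}

Put $\varepsilon=n^{-1/250}$. Then $\widetilde O(R^{-1/2})=o(\varepsilon)$, $\varepsilon\kappa^2=o(L^{-2})$ and $L^{-2}=o(\kappa^2)$. Let
$$\mu=\lambda_n-\Lambda+n\kappa^2$$
be the lower bound of $\cH$ on $\cV$. We fix Lipschitz functions $\theta_1,\theta_2\ge0$ with $\theta_1^2+\theta_2^2=1$, such that $\theta_1=1$ on $[0,\frac12]$ and $\theta_1=0$ on $[1,\infty)$.

\begin{lemma}\label{lem-up}
$\mu\le c_0+h_0+C\varepsilon\kappa^2$.
\end{lemma}

\begin{proof}
Take a unit vector $\Psi$ with $(\Psi,\bbH\Psi)\le h_0+\varepsilon\kappa^2$. By Lemma \ref{lem-Bog}, $\cE(\Psi)\preceq\kappa^2$, and so $(\Psi,\cN\Psi)\preceq1$. Let $\Psi^{(k)}$ be its component with $\cN=k$. By \eqref{numbers},
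$$\sum_k\big|(a(\xi)^2\Psi^{(k+2)},\Psi^{(k)})\big|\preceq\|\xi\|^2R\sum_k\sqrt{k+2}\,\|\Psi^{(k)}\|\,\cE(\Psi^{(k+2)})^{1/2}\preceq\kappa^2 .$$
Only these terms of $\bbH$ change $\cN$. So splitting $\Psi$ into the two pieces $\theta_i(\cN/\sqrt R)\Psi$ changes the form by $\widetilde O(\kappa^2/R)$. The second piece has norm $o(1)$, and $\bbH-h_0\ge0$ on it. Normalizing the first piece, we may assume that
$$\|\Psi\|=1,\qquad\Psi\in\{\cN\le\sqrt R\},\qquad(\Psi,\bbH\Psi)\le h_0+2\varepsilon\kappa^2,\qquad\cE(\Psi)\preceq\kappa^2 .$$

Let $X=\sum_jz(x_j)$ be one of $N_R/R$, $\kappa^{-1}\sum_jw(x_j)$, or the sums $X_s$ in \eqref{Vpoint}. Then $0\le z\preceq1/R$, and the mean of $X$ is $\bar X=\rho_n+O(1)$. With $z_0=Qz$,
$$X-\bar X=\sqrt{n-\cN}\,a(z_0)+a^*(z_0)\sqrt{n-\cN}+d\Gamma(Qz_0Q).$$
This operator raises $\cN$ by at most one and has norm $\preceq R^{-1/4}$ on $\{\cN\le2\sqrt R\}$. Hence $\|(X-\bar X)^j\Psi\|\preceq R^{-j/4}$ for every fixed $j$. By \eqref{Vpoint}, the event $\cG^c\cup\{Y>b\}$ is therefore negligible for the measure $\Psi^2dm^n$.

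Now \eqref{ground} with $h=0$ and Lemma \ref{lem-block} give
$$\cH(\psi\Psi)\le\cE(\Psi)+\int W\Psi^2+\negl\le c_0+h_0+3\varepsilon\kappa^2 .$$
With $\Psi_0$ as in Lemma \ref{lem-block}, Lemma \ref{lem-typ} and \eqref{numbers} give $\|\phi\Psi\|\le\|\phi\Psi_0\|+\|\Psi-\Psi_0\|\preceq\sqrt{\kappa T}$. Since $|c_0|+|h_0|\preceq\kappa^2T$, normalizing $\psi\Psi\in\cV$ costs $o(\varepsilon\kappa^2)$.
\end{proof}

\begin{proposition}\label{prop-gap}
We have $|\mu|\preceq\kappa^2T$. Further, suppose that $\|\nabla u\|^2\le(\lambda_n+\gamma)\|u\|^2$ on a two-dimensional space of even symmetric functions in $H^1_0(\Theta^n_2)$. Then
$$\gamma\ge\kappa^2-C\varepsilon\kappa^2 .$$
If all these functions vanish for $|x|_\infty>L$, then
$$\gamma\ge\kappa^2+(1-o(1))\pi^2L^{-2}.$$
\end{proposition}

\begin{proof}
We may assume that $\gamma\le2\kappa^2$. Let $F\in\cV$, $\|F\|=1$ and $\cH(F)\le\mu+2\kappa^2$. By Lemma \ref{lem-up}, Lemma \ref{lem-soft} applies to $F$. Put
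$$\Psi=\theta_1(\cN/M)\tF,\qquad\Psi'=\theta_2(\cN/M)\tF .$$
Then $\cE(\tF)=\cE(\Psi)+\cE(\Psi')$. The operators $\theta_i(\cN_\go/M)$ commute with $W$, and by \eqref{numbers}
$$\big\|\big(\theta_i(\cN/M)-\theta_i(\cN_\go/M)\big)\tF\big\|\le CM^{-1}\|\cN_\gl\tF\|\preceq M^{-1}R\sqrt n\,\cE(\tF)^{1/2}.$$
Hence
$$\int W\tF^2=\int W\Psi^2+\int W\Psi'^2+O\big(n^{-0.3}\kappa\,\cE(\tF)^{1/2}\big).$$

We have $\cE(\Psi')\ge\frac12\kappa^2M\|\Psi'\|^2\ge n^{-1.1}\|\Psi'\|^2$. So \eqref{rough} shows that $\frac12\cE(\Psi')+\int W\Psi'^2\ge0$, and \eqref{apriori} shows that
\begin{equation}\label{close}
\|F-\Psi\|\le Cn^{-1/40}.
\end{equation}
In particular, $c_0(\|\Psi\|^2-1)=o(\varepsilon\kappa^2)$. Now \eqref{soft} and Lemma \ref{lem-block} give
$$\cH(F)\ge c_0+(\Psi,\bbH\Psi)-\widetilde O(R^{-1/2})\big(\cE(\Psi)+\kappa^2\big).$$
By Lemmas \ref{lem-up} and \ref{lem-Bog}, this implies $\cE(\Psi)\preceq\kappa^2$. Therefore
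\begin{equation}\label{lower}
(\Psi,\bbH\Psi)\le\cH(F)-c_0+\varepsilon\kappa^2 .
\end{equation}
Applied to the ground state, \eqref{lower} and Lemma \ref{lem-up} give $|\mu|\preceq\kappa^2T$.

By \eqref{close}, the linear map $F\mapsto\Psi$ is injective on the given two-dimensional space. By \eqref{lower}, \eqref{close} and Lemma \ref{lem-up}, the Rayleigh quotient of $\bbH$ on its image is at most $h_0+\gamma+C\varepsilon\kappa^2$. Lemma \ref{lem-Bog} gives the first bound on $\gamma$.

Suppose that $\tF$ vanishes outside $(0,L)^n$. The operator $\bbH_L-\bbH$ is non-negative and commutes with $\cN$. Let $Q_1$ be $Q$ acting in $x_1$. Then
$$(\Psi,(\bbH_L-\bbH)\Psi)\le n\kappa^2\|\one_{\{x_1>L\}}Q_1\tF\|^2\le n\kappa^2m(L,\infty)\|\tF\|^2=\negl .$$
So $\bbH$ may be replaced by $\bbH_L$ in the previous argument. This gives the second bound.
\end{proof}

\begin{theorem}\label{th-asymp}
As $n\to\infty$,
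\begin{align*}
\lambda_\bullet(\Theta^n_2)&=\frac{\log^2n}{4n}\Big(1+O\Big(\frac{\log\log n}{\log n}\Big)\Big),\\
\lambda_\dagger(\Theta^n_2)-\lambda_\bullet(\Theta^n_2)&=\frac{\log^2n}{4n^2}\Big(1+O\Big(\frac{\log\log n}{\log n}\Big)\Big).
\end{align*}
More precisely, with $\kappa$ defined by \eqref{tuning}, we have $\lambda_n=n\kappa^2+O(\kappa)$ and
\begin{equation}\label{binding}
\kappa^2-C\varepsilon\kappa^2\le\delta_n\le\lambda_{n-1}-\lambda_n\le\kappa^2+C\varepsilon\kappa^2 .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{alpha} and \eqref{rhon}, $2n\kappa=\rho_n+o(1)=\log n+O(\log\log n)$. So it suffices to prove the last two assertions. Proposition \ref{prop-gap} gives
$$\lambda_n=\mu+v(\rho_n)+\kappa\rho_n-n\kappa^2=n\kappa^2+O(\kappa).$$

We claim that the hypothesis of Proposition \ref{prop-gap} holds for every $\gamma>\delta_n$. If $\lambda_n+\delta_n<\lambda_{n-1}$, this follows from Proposition \ref{prop-sym}. Otherwise, take an even symmetric function $U$ with compact support that is close to $U^{n-1}$ in $H^1_0(\Theta^{n-1}_2)$. Take two even functions $\varphi_i$ with disjoint supports far from the origin and small ratios $\|\varphi_i'\|/\|\varphi_i\|$. The symmetrizations of $U(x')\varphi_i(x_n)$ are sums of functions with disjoint supports, and they span a suitable space. This proves the lower bound in \eqref{binding}.

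For the upper bound, let $u$ be the ground state restricted to $\bbR^n_+$ and normalized, and let $F\in\cV$ correspond to it. By \eqref{numbers} and \eqref{apriori}, $\|Q_1\tF\|^2=n^{-1}(\tF,\cN\tF)\le n^{-0.15}$. Using \eqref{apriori} again, we get
\begin{equation}\label{product}
u(x',x_n)=u_0(x')f_0(x_n)+O(n^{-1/20})\quad\mbox{in }L_2(\bbR^n_+).
\end{equation}
Let $\varphi(y)=\sqrt\kappa\,\varphi_0(\kappa y)$, where $\varphi_0\in C_0^\infty(1,2)$ is fixed, non-negative and non-zero. Write $u_\varphi=\int u(\cdot,y)\varphi(y)\,dy$. This function is admissible for the problem in dimension $n-1$. Testing the equation for $u$ with $u_\varphi(x')\varphi(x_n)$ gives
$$(\lambda_{n-1}-\lambda_n)\|u_\varphi\|^2\le\|\nabla u_\varphi\|^2-\lambda_n\|u_\varphi\|^2=(u_\varphi,u_{\varphi''}).$$
We have $\int\varphi f_0\,dy\asymp1$, while $\int(\varphi''-\kappa^2\varphi)f_0\,dy=-\int\varphi wf_0\,dy$ is negligible. So \eqref{product} gives $\|u_\varphi\|\asymp1$ and $\|u_{\varphi''}-\kappa^2u_\varphi\|\le C\kappa^2n^{-1/20}$. The upper bound in \eqref{binding} follows.
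\end{proof}

\begin{theorem}\label{th-unique}
There exists $n_0$ such that for every $n\ge n_0$ the spectrum of problem \eqref{A1} in $\Theta^n_2$ below the threshold $\lambda_\dagger(\Theta^n_2)$ consists of exactly one simple eigenvalue.
\end{theorem}

\begin{proof}
By \eqref{binding} in dimension $n-1$, we have $\delta_{n-1}\ge n^{-2}$ for large $n$. So Theorem \ref{th-finite} applies with $L=n^{1.001}$.

Suppose there are two independent eigenfunctions with eigenvalues below $\lambda_{n-1}$. By Proposition \ref{prop-sym} they are even and symmetric, and $q$ is negative definite on their span. By \eqref{box}, multiplication by $\eta$ maps this span onto a two-dimensional space of even symmetric functions that vanish for $|x|_\infty>L$. On it the hypothesis of Proposition \ref{prop-gap} holds with
$$\gamma=\lambda_{n-1}-\lambda_n+0.9\,\pi^2L^{-2}\le\kappa^2+(0.9+o(1))\pi^2L^{-2},$$
where we used \eqref{binding}. For large $n$ this contradicts the last assertion of Proposition \ref{prop-gap}.
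\end{proof}

\section{Consequences for the exit time problem}\label{exit}

Let $B_1,\dots,B_n$ be independent standard Brownian motions. Let $\tau_x$ be the exit time of $x+(B_1,\dots,B_n)$ from $\Theta^n_2$. By \cite[Theorem 5 and Section 6]{BN}, for fixed $n$ and $s\to\infty$,
$$
\bbP\{\tau_x\ge s\}=U^n(x)\Big(\int U^n\,dy\Big)e^{-\lambda_ns/2}+O\big(s\,e^{-(\lambda_n+\delta_n)s/2}\big).
$$
For $n\ge n_0$, Theorem \ref{th-unique} identifies the exponent in the remainder: $\lambda_n+\delta_n=\lambda_{n-1}$.

By Brownian scaling, Theorem \ref{th-asymp} also gives the small deviation constant in high dimension:
$$
\lim_{r\to0}r^2\log\bbP\Big\{\max_{0\le s\le1}\ \min_{1\le j\le n}|B_j(s)|\le r\Big\}=-\frac{\lambda_n}2\sim-\frac{\log^2n}{8n},\qquad n\to\infty .
$$

\begin{remark}
In \cite[Remark 4]{BN} it is asked whether $\lim_{s\to\infty}s^{-1}\log\bbP\{\tau_x\ge s\}$ is bounded above by a negative constant independent of $n$, as it is for the corner. The answer is no, since this limit equals $-\lambda_n/2$ and tends to zero.
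\end{remark}

\end{document}
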